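# The modular Fermat equation over the rationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if $u+v=1$, and each of $u,v$ lies in the Hecke orbit of a rational number, then $u$ and $v$ are rational. Hence Pila's modular Fermat equation has no non-special rational solutions once either of its levels exceeds $37$, whether or not that level is prime. The bound is attained.

**Mathematics Subject Classification:** 11G18, 11G05, 11D41.

## 1. Introduction

Fermat's Last Theorem [19] concerns the points of the line $u+v=1$ whose coordinates are $n$th powers of rational numbers. In the theory of unlikely intersections the multiplicative group has a companion, the modular curve $Y(1)=\mathbb C$. Roots of unity correspond to *special points*, the $j$-invariants of CM elliptic curves. The relation $u=x^n$ corresponds to $\Phi_n(x,u)=0$, where $\Phi_n$ is the classical modular polynomial. The numbers $u$ so related to $x$, for some $n$, form the *Hecke orbit* of $x$.

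Kühne [11, Theorem 5] showed that $u+v=1$ has no solution with $u,v$ both special. Allombert, Bilu and Pizarro-Madariaga [1] went on to treat all lines over $\mathbb Q$. By a theorem of Habegger and Pila [6], the equation has only finitely many solutions in a given finite union of Hecke orbits. The analogue of Fermat's problem admits the Hecke orbits of all rational numbers at once. It is the system
$$\Phi_N(x,u)=0,\qquad \Phi_M(y,v)=0,\qquad u+v=1, \tag{$*$}$$
introduced by Pila [15], in which $x,y$ are to be rational while $u,v$ may have any degree.

A convention is needed at special points. Since $\Phi_p(0,0)=0$ for all primes $p\equiv1\pmod 3$, the values $x=u=0$, $y=v=1$ solve $(*)$ with $N$ arbitrarily large. We call a solution *primitive* if $N$ and $M$ are the least levels relating $x$ to $u$ and $y$ to $v$. This is automatic when $x,y$ are not special.

Pila [15, Theorem 1.1] excluded such solutions when $\max\{N,M\}$ is a prime exceeding an unspecified constant $L$. He removed the primality condition under a hypothesis on Galois orbits [15, Theorem 1.3]. His proof opposes o-minimal point counting to Najman's lower bound [13] for the degree of $u$; see Terao [18] for finer information on these degrees. The method gives no information at small levels. (The Zilber–Pink results of [15], since complemented by Papas [14], play no part here.)

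We prove a statement valid at all levels.

**1.1. Theorem.** *If $(*)$ holds with $x,y\in\mathbb Q$, then $u,v\in\mathbb Q$.*

With the theorem of Mazur and Kenku on rational isogenies, this determines the levels that occur.

**1.2. Corollary.** *In every primitive solution of $(*)$ with $x,y\in\mathbb Q$, both $N$ and $M$ belong to*
$$\mathcal N=\{1,2,\dots,13,15,16,17,18,21,25,37\}.$$
*Every $N\in\mathcal N$ occurs, with $M=1$. In particular there are no such solutions with $\max\{N,M\}\ge38$, and $38$ is best possible.*

For example, $x=-7\cdot137^3\cdot2083^3$, $u=-9317$, $y=v=9318$ is a solution with $(N,M)=(37,1)$. Solutions with one level equal to $1$ are simply rational isogenies. For the others we have the following.

**1.3. Corollary.** *Taking all $N,M\ge2$ together, $(*)$ has only finitely many primitive solutions with $x,y\in\mathbb Q$.*

The last step in 1.3 uses Faltings's theorem, and we do not determine these finitely many solutions, if there are any. Nor do we treat other number fields. There, as the case $M=1$ shows, a bound for the levels would include the uniform boundedness of non-CM isogenies.

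The proof of 1.1 uses no point counting. We compare the conjugates of $u$ with those of $1-u$ by local methods, according to the reduction of $x$ and $y$ at the prime $2$. The multiplicative, supersingular and ordinary cases occupy §§4, 5 and 6. The last of these needs a bound for the number of common roots of $\Phi_\ell(z,T)$ and $\Phi_\ell(z',1-T)$, which is obtained in §3 from Kronecker's congruence.

Besides standard theory, we use Kühne's theorem and the following result of Bilu, Parent and Rebolledo [2].

**(BPR)** *If $E/\mathbb Q$ has no CM and $\ell\ge11$, $\ell\ne13$, is prime, then no pair of subgroups of $E$ of order $\ell$ is Galois stable.*

Nothing is assumed about Serre's uniformity question.

## 2. Preliminaries

For a prime $p$, let $K_p$ be the completion of the maximal unramified extension of $\mathbb Q_p$. We embed $\overline{\mathbb Q}$ in $\overline K_p$, write $\nu$ for the valuation with $\nu(p)=1$, and denote reduction by a bar. Whether a number is non-integral, ordinary or supersingular at $p$ depends only on its Hecke orbit. We write $d(z,z')$ for the least degree of an isogeny between curves with invariants $z,z'$. A *line* in $E[\ell]$ is a subgroup of order $\ell$.

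Throughout §§2, 4, 5 and 6 we suppose given a counterexample to 1.1. Let $\Omega$ be the set of conjugates of its coordinate $u$, so $|\Omega|\ge2$, and let $G$ be the Galois group of $\mathbb Q(\Omega)$. From now on $u,u'$ denote elements of $\Omega$, and $v=1-u$, $v'=1-u'$.

Replace $x$ by a rational number in its Hecke orbit for which $N=d(x,u)$ is least, and do the same for $y$ and $M$. Choose curves $E,E'$ over $\mathbb Q$ with invariants $x,y$. Let $C_u\subset E$ and $D_v\subset E'$ be the kernels of isogenies of least degree to curves with invariants $u$ and $v$. They are cyclic, of orders $N$ and $M$. Everything said of $x$ in this section applies also to $y$.

**2.1. Lemma.** *Suppose $x\ne0,1728$.*

1. *The map $u\mapsto C_u$ is well defined, injective and Galois equivariant.*
2. *For a prime $\ell\mid N$, the Galois orbit $\Lambda_\ell=\{C_u[\ell]:u\in\Omega\}$ contains at least two lines. It contains at least three if $\ell\ge11$, $\ell\ne13$.*
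3. *If $x$ is not special, then $d(u,u')=(N/|C_u\cap C_{u'}|)^2$.*

**Proof.** Let $E_u$ have invariant $u$. For (1) it suffices that $\mathrm{Hom}(E,E_u)$ be free of rank one over $\mathrm{End}(E)$, whose units are $\pm1$. This is clear if $x$ is not special. If $x$ is special, then $\mathrm{End}(E)$ has class number one, so it is enough that its conductor divide that of $E_u$. Were this false, the isogeny would factor through an ascending isogeny from $E$ of prime degree. The target of that isogeny has rational invariant, contrary to the choice of $x$.

For (2), the choice of $x$ shows that $j(E/C_u[\ell])$ is irrational, which gives the first assertion. The second is (BPR) if $x$ is not special. If $x$ is special, $E/C_u[\ell]$ has conductor divisible by $\ell$, so its invariant has degree at least $(\ell-1)/3>2$.

For (3), the natural isogeny $E/C_u\to E/(C_u\cap C_{u'})\to E/C_{u'}$ is cyclic. ∎

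In characteristics $2$ and $3$ the only supersingular invariant is $0$. If $p\in\{2,3\}$ and $x$ is a $p$-adic unit, a quadratic twist of $E$ has good ordinary reduction. Twisting does not change the Galois action on subgroups. Up to sign, Frobenius acts as the following element $\pi$.

| $p$ | $\bar x$ | $\pi$ | $[\mathbb Z[\pi]:\mathbb Z[\pi^k]]$ for $k=2,3,\dots$ |
|---|---|---|---|
| $2$ | $1$ | $(1+\sqrt{-7})/2$ | $1,1,3,1$ |
| $3$ | $1$ | $(1+\sqrt{-11})/2$ | $1,2$ |
| $3$ | $-1$ | $1+\sqrt{-2}$ | $2,1$ |

In each case $\mathbb Z[\pi]$ is a maximal order of class number one. For $\ell\ne p$, the Tate module $T_\ell E$ is free of rank one over $\mathbb Z_\ell[\pi]$.

**2.2. Lemma.** *In this situation let $C\subset E$ be a finite subgroup, with prime-to-$p$ part $C'$. The degree over $\mathbb F_p$ of the reduction of $j(E/C)$ is the length of the orbit of $C'$ under $\pi$.*

**Proof.** The $p$-part of $C$ only replaces the reduction by a conjugate. If $\pi^k$ preserves $C'$, then $\bar E/C'$ is defined over $\mathbb F_{p^k}$. Conversely, the Frobenius of a model over $\mathbb F_{p^k}$ has norm $p^k$ and is not divisible by $p$, so it is $\pm\pi^k$ up to conjugation. Then $\pi^k$ is an endomorphism of $\bar E/C'$, and so preserves $C'$. ∎

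**2.3. Lemma.** *Suppose $x,y$ are integral at $3$, and reduce modulo $3$.*

1. *No $\bar u$ has degree $2$ or $3$ over $\mathbb F_3$.*
2. *If $x$ is a unit and $N$ is even, then some $\bar u$ lies outside $\mathbb F_3$.*

**Proof.** If $\bar u$ has degree $2$ or $3$, then $x,y$ are units, and by the table $\bar u$ and $\bar v$ have conductor $2$. So they are roots of $\Phi_2(\pm1,T)$. As $\Phi_2\equiv X^3+Y^3-X^2Y^2\pmod 3$, their common minimal polynomial is $T^3-T^2+1$ or $T^2+T-1$. In neither case is the set of roots preserved by $T\mapsto1-T$, as the sum of the roots shows.

For (2), $\pi$ fixes at most one line in $E[2]$. Apply 2.1(2) and 2.2. ∎

**2.4. Lemma.** *Let $C\subset E$ be cyclic of order $\ell^a$, and let $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.*

1. *If $\ell\ge5$ and the $\sigma$-orbit of $C$ has length $\ell$, then $\sigma$ fixes $\ell C$.*
2. *If $\ell=2$ and the orbit has length $4$, then $a\ge2$ and $\sigma^2$ fixes $2C$.*

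**Proof.** Choose a basis of $T_\ell E$ whose first vector generates $C$ modulo $\ell^a$. Let $\alpha,\alpha'$ be the eigenvalues of $\sigma$, and let $c_k$ be the lower left entry of $\sigma^k$. Then $\sigma^k$ fixes $\ell^iC$ exactly when $\nu(c_k)\ge a-i$.

In (1), the ratio
$$c_\ell/c_1=\sum_{i=1}^{\ell}\binom{\ell}{i}\alpha'^{\,\ell-i}(\alpha-\alpha')^{i-1}$$
is not a unit. Hence $(\alpha-\alpha')^2\in\ell\mathbb Z_\ell$, and the ratio has valuation exactly $1$.

In (2), $c_4/c_2=(\mathrm{tr}\,\sigma)^2-2\det\sigma$ is not a unit. So the trace is even and this ratio has valuation $1$. Thus $\nu(c_2)=a-1$, while $c_2=c_1\,\mathrm{tr}\,\sigma$ is even. ∎

**2.5. Lemma.** *Let $t\in\overline K_2$ satisfy $\nu(t-1)>0$ and $\log t\in K_2$. Then either $t\in K_2$, or there is $r\ge1$ such that $\nu(t-1)=2^{-r}$, $[K_2(t):K_2]=2^r$, and $-t$ is conjugate to $t$ over $K_2$.*

**Proof.** If $\nu(t-1)>1$, then $t=\exp\log t\in K_2$. If $\nu(t-1)=1$, then $t^2$ lies in $K_2$ and is $1$ modulo $4$, so it is a square in $K_2$. Otherwise squaring doubles $\nu(t-1)$ until, after $r$ steps, it lies in $[1,2)$. Then $t^{2^r}\in K_2$, so that value is $1$, and $X^{2^r}-t^{2^r}$ is irreducible. ∎

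Finally, write $j(q)=q^{-1}+744+196884q+21493760q^2+\cdots$. Solving $j(q)+j(Q)=1$ gives
$$Q=-q/\eta(q),\qquad \eta(q)=1+1487q+(1487\cdot196884+2\cdot21493760)q^3+\cdots\in\mathbb Z[[q]].$$
The prime $1487$ does not divide $2\cdot21493760=2^{12}\cdot5\cdot2099$. So for every $p$, the series $\eta$ takes each value at most three times on the open $p$-adic unit disc. For $p=2,3$ it is an isometry there.

## 3. Common roots of modular polynomials

Let $\ell\ge7$ be prime and $z,z'\in\overline K_\ell$. Let $n$ be the number of distinct common roots of $\Phi_\ell(z,T)$ and $\Phi_\ell(z',1-T)$.

**3.1. Proposition.** *We have $n<\ell$. If $\ell\ge13$ and $z$ is supersingular at $\ell$, then $n\le8$, unless $\ell=691$ and $\bar z=1728$.*

Write Kronecker's congruence as
$$\Phi_\ell(X,Y)=(Y^\ell-X)(Y-X^\ell)+\ell\,\Psi(X,Y),$$
and define elements of $\mathbb F_\ell(T)$ by
$$A(T)=\frac{\Psi(T^\ell,T)}{T-T^{\ell^2}},\qquad B(T)=A'(T)+T^{\ell-1}.$$
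The function $A$ and its link with supersingular invariants are classical; see [4, 7]. We recall what is needed.

Putting $X=j(q^\ell)$ and $Y=j(q)$ gives $(j(q^\ell)-j(q)^\ell)/\ell\equiv A(j)$. Applying $\theta=q\,d/dq$ gives $B(j)=(\theta j)^{\ell-1}$ in $\mathbb F_\ell((q))$. Now $\theta j=-E_4^2E_6/\Delta$ and $E_{\ell-1}\equiv1$. Dividing by $E_{\ell-1}^2$, we obtain
$$B(T)=T^{2(\ell-1-\delta)/3}\,(T-1728)^{(\ell-1)/2-\epsilon}\,S(T)^{-2}. \tag{1}$$
Here $\delta,\epsilon\in\{0,1\}$ satisfy $\ell-1\equiv4\delta+6\epsilon\pmod{12}$. The polynomial $S$ is monic, with simple roots at the supersingular invariants other than $0,1728$.

The logarithmic derivative of $B(j)$ with respect to $j$ is that of $1/\theta j$. So the classical formula for the Schwarzian derivative of the inverse of $j$ gives
$$(B'/B)'-\tfrac12(B'/B)^2=R(T):=\frac{T^2-1968T+2654208}{2T^2(T-1728)^2}. \tag{2}$$
Put $P(T)=(T^\ell+(1-T)^\ell-1)/\ell$ and $F(T)=P(T)+A(T)+A(1-T)$. Then
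$$F'(T)=B(T)-B(1-T).$$

**3.2. Lemma.** *For $a\in\overline{\mathbb F}_\ell$, let $\mu=\mathrm{ord}_aF'$, and let $\beta$ be the smaller of the orders of $B(T)$ and $B(1-T)$ at $a$. Then $\mu\le\beta+7$ and $\mu\le\ell-4$.*

**Proof.** The coefficient of $T^{-2}$ in $R(T)-R(1-T)$ at $0$ is $4/9$, or $4/9-3/8=5/72$ if $\ell\mid1727$. So this difference is not zero. It is $O(T^{-3})$ at infinity and has a denominator of degree $8$, so its zeros have order at most $5$.

If $\mu>\beta$, then $B(T)/B(1-T)-1$ has order $\mu-\beta$ at $a$. As $B'/B$ has only simple poles, (2) shows that $R(T)-R(1-T)$ has order at least $\mu-\beta-2$. This proves the first bound.

By (1), $\beta>0$ only if $a$ and $1-a$ both lie in $\{0,1728\}$. In that case $\ell$ divides $1727\cdot3455=5\cdot11\cdot157\cdot691$, and $\beta\le(\ell-1)/2$. The second bound follows for $\ell\ge13$. For the other two primes, (1) gives
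$$F'=3(T-4)^3(T^2-T-1)\quad(\ell=7),\qquad F'=T^4(T-1)^4(2T-1)\quad(\ell=11).\qquad ∎$$

**Proof of 3.1.** Suppose first that $z$ is not integral. All roots of $\Phi_\ell(z,T)$ but one have as Tate parameters the $\ell$th roots of the parameter of $z$. Let $u_1,\dots,u_k$ be the common roots of this kind, with parameters $q_i$, and suppose $k\ge2$. The $1-u_i$ have equal valuations, so their parameters also differ by $\ell$th roots of unity. Hence so do the $\eta(q_i)$. But
$$\nu(\eta(q_i)-\eta(q_1))\ge\nu(q_i-q_1)>1/(\ell-1),$$
so the $\eta(q_i)$ are all equal. Thus $k\le3$ and $n\le4$.

We may now assume that $z,z'$ are integral. Put $\kappa=(1-z-z')/\ell$ and
$$W(T)=(P(T)+\kappa)(T-z^\ell)(1-T-z'^\ell)+\Psi(z,T)(1-T-z'^\ell)+\Psi(z',1-T)(T-z^\ell).$$
Then
$$\ell W=(1-T-z'^\ell)\,\Phi_\ell(z,T)+(T-z^\ell)\,\Phi_\ell(z',1-T),$$
so $W$ vanishes at the common roots. If $\kappa$ is not integral, $W/\kappa$ reduces to a quadratic polynomial, and $n\le2$.

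Suppose $\kappa$ is integral. Write $\bar z=a^\ell$, so that $\bar z'=(1-a)^\ell$. All roots of $\Phi_\ell(z,T)$ reduce to $a$, apart from a single one when $a\notin\mathbb F_{\ell^2}$. Modulo $(T-a)^\ell$ we may replace $a^\ell$ by $T^\ell$, which gives
$$\overline W\equiv-(T-T^{\ell^2})^2\,(F(T)+\bar\kappa)\pmod{(T-a)^\ell}.$$
The right side has order at most $\mu+3$ at $a$, and at most $\mu+1$ if $a\notin\mathbb F_{\ell^2}$. Since $\mu+3<\ell$, the same bounds hold for $\mathrm{ord}_a\overline W$. This order is the number of roots of $W$ reducing to $a$. Therefore $n\le\mu+3<\ell$.

If $z$ is supersingular and $n>0$, then $a$ and $1-a$ are both supersingular. By (1), $\beta=-2$, and so $n\le8$, unless both lie in $\{0,1728\}$. For $\ell\ge13$ this leaves only $\ell=691$, $a=1728$, because $0$ and $1728$ are ordinary modulo $157$. ∎

The exceptional case needs a supplement.

**3.3. Lemma.** *Let $\ell=691$ and $L=K_\ell(\sqrt\ell)$. Suppose $z,z'\in L$ are congruent to $1728$ modulo $\ell$. Then a common root $u$ with $\nu(u-1728)=1/346$ has degree less than $346$ over $L$.*

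**Proof.** Put $Y=T-1728$. Here $\kappa$ is integral, and $W+\kappa Y^2$ is congruent modulo $\ell$ to an element of $\mathbb Z[Y]$. So no coefficient of $W$, except possibly that of $Y^2$, has valuation $1/2$. By the preceding proof, $W$ has at most $\beta+10\le355$ roots with $\nu(Y)>0$.

Suppose $u$ has degree at least $346$. Then the Newton polygon of $W$ has a side of slope $-1/346$ and length at least $346$. Its vertices have heights in $\frac12\mathbb Z$, so its length is a multiple of $173$, and is therefore $346$. A later side of negative slope would have length more than $173$, so there is none, and our side ends at height $0$. The only interior point of the side that could come from a coefficient is its midpoint. This has height $1/2$ and abscissa at least $173$, so it does not.

The residual polynomial of the side is thus a binomial of degree $346$, and has simple roots. Hensel's lemma gives $u\in K_\ell(\ell^{1/346})$, a field of degree $173$ over $L$. This is a contradiction. ∎

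For the primes $3$ and $5$ we work in characteristic $2$.

**3.4. Lemma.** *Let $\ell\in\{3,5\}$ and $z,z'\in\overline{\mathbb F}_2^{\,\times}$. Then $\Phi_\ell(z,T)$ and $\Phi_\ell(z',T+1)$ have no common factor of degree $\ell$.*

**Proof.** For these $\ell$ we have $\Phi_\ell\equiv(X+Y)^{\ell+1}+X^\ell Y^\ell\pmod2$. Put $c=z'+1$. A common factor of degree $\ell$ gives an identity
$$(T+r')\big((T+z)^{\ell+1}+z^\ell T^\ell\big)=(T+r)\big((T+c)^{\ell+1}+z'^\ell(T+1)^\ell\big).$$
For $\ell=3$, the coefficients of $T^2,T^3,T$ give in turn $r=1$, $r'=0$, $z=c$. That of $T^4$ then gives $z^2+z=0$.

For $\ell=5$, the coefficients of $T^3,T,T^5$ give in turn $z=c$, $r=1$, $r'=0$. Those of $T^4$ and $T^2$ then give $z^2=z'^5=z^4$.

In both cases $z=1$ and $z'=0$, which is excluded. ∎

## 4. Multiplicative reduction at 2

Let $p$ be a prime at which $x$, and hence $y$, is not integral. Then neither is special. For distinct $u,u'\in\Omega$, let $q,q',Q,Q'$ be the Tate parameters of $u,u',v,v'$. Put
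$$w=\nu(q)=\nu(Q),\qquad w'=\nu(q'),\qquad \eta=\eta(q),\qquad \eta'=\eta(q'),$$
and write $w'/w=a/b$ in lowest terms.

The isogenies between the Tate curves with parameters $q,q'$ correspond to the relations $q^i=q'^k$, and have degree $ik$. Hence $\zeta=q'^b/q^a$ and $\xi=Q'^b/Q^a$ are roots of unity, and
$$d(u,u')=ab\,\mathrm{ord}(\zeta)^2,\qquad d(v,v')=ab\,\mathrm{ord}(\xi)^2,\qquad \xi/\zeta=(-1)^{a+b}\,\eta^a/\eta'^b. \tag{3}$$
By 2.1(3), $a$ and $b$ are squares. The root of unity $\eta^a/\eta'^b$ reduces to $1$, so it has $p$-power order.

**4.1. Lemma.**

1. *If $p$ is odd and $a+b$ is even, then $d(u,u')$ and $d(v,v')$ contain the same power of $2$.*
2. *If $p=3$, then $3\mid NM$.*
3. *If $p\in\{2,3\}$, then $w,w'$ are not both integers greater than $1/(p-1)$.*

**Proof.** Part (1) follows from (3). If $p=3$ and $3\nmid NM$, then (3) gives $3\nmid ab$ and $\eta^a=\eta'^b$. Since $w=\nu(\eta^a-1)$ and $w'=\nu(\eta'^b-1)$, we get $a=b=1$. Then $\eta=\eta'$, so $u=u'$, which is false.

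For (3), suppose the contrary, with $a\ge b$. Taking valuations in $a\log\eta=b\log\eta'$ gives $w'-w=\nu(a)-\nu(b)$. If $a>b$, the left side is at least $a-b\ge2\sqrt a-1>\log_2a$, which is impossible. So $a=b=1$, and again $\eta=\eta'$. ∎

**4.2. Proposition.** *The numbers $x,y$ are integral at $2$.*

**Proof.** Suppose not, and take $p=2$. Some powers of $q$ and $Q$ lie in $\mathbb Q_2$, so 2.5 applies to $\eta=-q/Q$. Also $K_2(\eta)=K_2(q)$.

Suppose $\eta\notin K_2$. Then $w=2^{-r}$, and $\sigma\eta=-\eta$ for some $\sigma$ in the inertia group. Since $\nu(\sigma q-q)=\nu(\sigma\eta-\eta)=1$, the root of unity $\sigma q/q$ satisfies $\nu(\sigma q/q-1)=1-2^{-r}$. This forces $r=1$ and $\sigma q/q=\pm i$. Hence $K_2(\eta)=K_2(i)$ and $\eta\in iK_2$. By (3),
$$d(u,\sigma u)=d(v,\sigma v)=16.$$

Thus each $w$ is either $1/2$ or a positive integer. If $w=w'$, then $\eta'/\eta$ is a root of unity of $2$-power order in $K_2$, so $\eta'=-\eta$. Each value of $w$ therefore occurs at most twice. The values $1/2$ and $1$ do not both occur, as $w'/w$ is a square. By 4.1(3), at most one conjugate has $w\ge2$.

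It follows that $|\Omega|\in\{2,3\}$ and that some conjugate has $w\le1$. As $|\Omega|$ is prime, each map $\Omega\to\Lambda_\ell$ is injective. So $d(u,u')=N^2$, and likewise $d(v,v')=M^2$, for all $u\ne u'$. In particular $N=M=4$ if $w=1/2$ occurs.

Otherwise all conjugates lie in $K_2$. Take $u$ with $w=1$, and any $u'\ne u$. Then $b=1$, $a=w'$ and $\eta^a=\pm\eta'$.

- If $a$ is odd, the sign is $-$. For $a=1$ this was shown above, and for $a>1$ it holds because $\nu(\eta^a-1)=1<w'$.
- If $a$ is even, the sign is $+$, because $\eta^a\equiv\eta'\equiv1\pmod4$.

In both cases (3) gives $\xi=-\zeta$. The orders of these roots of unity in $K_2$ are $k$ and $2k$, in some order, with $k$ odd. Exchanging $x$ and $y$ if necessary, we have $N^2=ak^2$ and $M=2N$.

*Suppose $N$ is even.* We claim that $x,y$ are integral at $3$. If $N=M=4$, this is 4.1(2). If $M=2N$, then $a$ is even for every choice of $u'$, so $|\Omega|=2$. Were $u,u'$ non-integral at $3$, they would have different $3$-adic valuations by 4.1(1). They would then lie in $\mathbb Q_3$, contrary to 4.1(3). This proves the claim. Now one of $x,y$ is a $3$-adic unit, both levels are even, and $|\Omega|\le3$. This contradicts 2.3.

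*Suppose $N$ is odd and $M=2N$.* By (3) and 4.1(1), $y$ is integral at every odd prime. By 2.3, $y\equiv0\pmod3$.

At $2$, all the $w$ are odd integers. Dividing a Tate curve by $\mu_2$ doubles the valuation of its parameter, dividing by either other line halves it, and an isogeny of odd degree multiplies it by a ratio of odd numbers. Since $D_v[2]$ takes at least two values, these must be exactly the two lines other than $\mu_2$. They are defined over $K_2$, so the Tate parameter $q_y$ of $y$ is a square in $K_2$. The remaining line $\mu_2$ is stable under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

The standard coordinate on $X_0(2)$ therefore has a rational value
$$s=2^{12}q_y\prod_{i\ge1}(1+q_y^i)^{24},\qquad\text{with}\qquad y=(s+16)^3/s.$$
As $y\in\mathbb Z[1/2]$, we have $s\in\pm2^{\mathbb Z}$. As $s$ is a square in $K_2$, it is a power of $4$. So $s\equiv1$ and $y\equiv-1\pmod3$, a contradiction. ∎

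## 5. Supersingular reduction at 2

**5.1. Proposition.** *Neither $x$ nor $y$ is supersingular at $2$.*

Suppose that $x$ is. Then $\bar u=0$ and $\bar v=1$ modulo $2$ for every $u\in\Omega$, and $y$ is a $2$-adic unit.

**5.2. The level $M$.** If an odd prime $\ell$ divides $M$, then by 2.2 the element $\pi$ fixes every line $D_v[\ell]$. So there are exactly two such lines, and $\ell$ splits in $\mathbb Q(\sqrt{-7})$. Then $\ell\ge11$ and $\ell\ne13$, contrary to 2.1(2). Hence $M=2^m$ with $m\ge1$.

By 2.3(2), applied to $y$, it follows that $x$ is not supersingular at $3$. In particular $x\ne0,1728$.

The isogeny $E'\to E'/D_v$ factors into $m$ steps of degree $2$, none dual to its predecessor. We call this the *path* of $v$. At least two of the three possible first steps occur.

**5.3. The ordinary disc.** The Serre–Tate parameter [9] is an isometry $t$, defined over $K_2$, from the disc $\nu(z-1)>0$ to itself. It takes the canonical lift $-3375$ to $1$. For a fixed $\varepsilon\in\mathbb Z_2^\times$, the three $2$-isogenies from a point with parameter $t$ are as follows. One, the *up* step, leads to $t^{2\varepsilon}$. The two *down* steps lead to the solutions $\pm t'$ of $t'^{\,2\varepsilon}=t$.

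The dual of a down step is an up step, so a path consists of up steps followed by down steps. Hence some $2$-power of $t(v)$ lies in $K_2$, and *inertia at $2$ acts on $\Omega$ through a $2$-group*. Moreover
$$\log t(v)=(2\varepsilon)^i\log t(y),\qquad i\equiv m\pmod 2,$$
so 2.5 applies to $t(v)$.

Put $\lambda(z)=\nu(t(z)-1)=\nu(z+3375)$. Since $u=3376-(v+3375)$ and $\nu(3376)=4$,
$$\nu(u)\ge\min\{\lambda(v),4\},\quad\text{with equality if }\lambda(v)\ne4. \tag{4}$$
At most one conjugate has $\lambda(v)\in\{3,4\}$. Indeed, this condition determines $i$, by parity, and then $t(v)=\exp\log t(v)$. By 2.5 and (4), *some $u$ has $\nu(u)\in\{4,2,1,\frac12,\frac14,\dots\}$.*

**5.4. The supersingular disc.** Let $\nu(z)>0$. The points $2$-isogenous to $z$ are $(s+256)^3/s^2$, where $s$ runs over the roots of $(s+16)^3=zs$. The Newton polygon of this cubic shows the following.

- If $\nu(z)\ge8$, each root $s$ and each of the three points has valuation $4$.
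- If $\nu(z)\le4$, two roots have valuation $\nu(z)/2$, as do the corresponding points. The third root has valuation $12-\nu(z)$. The corresponding point has valuation $2\nu(z)$ if $\nu(z)<4$, and at least $8$ if $\nu(z)=4$.

For a Weierstrass model with good reduction, $\min\{\nu(j),12\}=12\min\{\nu(a_1),1\}$. Since $a_1$ is the Hasse invariant modulo $2$, isogenies of odd degree preserve this quantity. By 5.3, all valuations in the Hecke orbit of $x$ therefore lie in
$$\{4,2,1,\tfrac12,\dots\}\cup[8,\infty].$$
Call a step *up* or *down* according as it raises or lowers the valuation. Again a path consists of up steps followed by down steps.

Consider two distinct paths of equal length, consisting of down steps and starting from the same point of valuation at most $4$. We claim that their endpoints satisfy
$$\nu(z_1-z_2)=\nu(z_1)+2^{-i}\quad\text{for some integer } i\ge0, \tag{5}$$
with $i=0$ for paths of length one.

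Indeed, a down step from $z$ to $z_1$ with $\nu(z)\le 4$ has $\nu(s)\le2$. So $z_1/s$ and $z/z_1^2$ are both $1$ modulo $4$. The two roots giving down steps have $\nu(s_1+s_2)=4$, because the three roots sum to $-48$. So where the paths separate, the ratio of the two points is $-1$ modulo $4$, and $\nu(z_1/z_2-1)=1$. Each later step halves this valuation. This proves (5).

**5.5. The level $N$.** We show that $N$ is a power of $2$, and that $x,y$ are $3$-adic units.

Let $k=\nu(x)$, so $k\in\{1,2,4\}$ or $k\ge8$. If $k\ge8$, then $N$ is even, since some $\nu(u)\le4$. The root $s$ corresponding to $C_u[2]$ lies in $\mathbb Q(u)$ and has $\nu(s+16)=(k+4)/3$. As inertia acts through a $2$-group, $3$ divides $k+4$. In all cases, then, $3\nmid k$.

Since $x^{1/3}\in\mathbb Q(E[3])$, the image of inertia on $E[3]$ has order divisible by $3$. By [17], a pro-$3$ subgroup of inertia contains an element $\rho$ that acts on every $T_\ell E$, $\ell$ odd, as an automorphism of order $3$ of the reduced curve. The module $T_\ell E$ is then free of rank one over $\mathbb Z_\ell[e^{2\pi i/3}]$.

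Now $\rho$ acts trivially on $\Omega$. So if an odd prime $\ell$ divides $N$, then $\rho$ fixes each line of $\Lambda_\ell$. Hence $|\Lambda_\ell|=2$ and $\ell\equiv1\pmod3$, and 2.1(2) gives $\ell\in\{7,13\}$.

In particular $3\nmid NM$. So $x$ is integral at $3$ by 4.1(2), and is a unit by 5.2. The square of Frobenius at $3$ would fix both lines of $\Lambda_\ell$. This is impossible by the table, since $7$ and $13$ are inert in both $\mathbb Q(\sqrt{-2})$ and $\mathbb Q(\sqrt{-11})$.

Thus $N=2^n$ with $n\ge1$, and $u$ too has a path. By 2.3(2), $y$ is also a $3$-adic unit.

**5.6. No element of $G$ has an orbit of length divisible by $4$.** Otherwise some element has an orbit of length $4$. By 2.4(2) we have $m,n\ge2$. Moreover, by transitivity, every $u$ has a conjugate $u'\ne u$ such that the paths of $u,u'$ differ only in their last step, and so do those of $v,v'$.

Choose $u$ so that the path of $v$ begins with a down step. Then $t(v')=-t(v)$, so $\nu(u-u')=1$. Let $z$ be the penultimate point on the paths of $u,u'$. By 5.4 and (5), their last steps cannot both be down steps. So one of them is up, and $\nu(u-u')=\nu(z)/2$. Hence $\nu(z)=2$, and all steps from $x$ to $z$ are up. As $\nu(x)\ge1$, this gives $\nu(x)=1$ and $n=2$.

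Now choose $u$ instead so that its own path begins with a down step. Then $\nu(u)=\nu(u')=1/4$, and $\nu(u-u')=5/4$ by (5). By (4), $\lambda(v)=\lambda(v')=1/4$. So the last steps to $v,v'$ are the two down steps, and $\nu(v-v')=1$. This is a contradiction.

**Proof of 5.1.** Consider the orbits on $\Omega$ of a Frobenius element at $3$. Their lengths divide $|\mathrm{GL}_2(\mathbb Z/2^n)|$, and by 2.2 they are the degrees of the reductions $\bar u$. By 2.3 and 5.6, one of them is $6$. So Frobenius permutes the three lines of $E[2]$ cyclically, and likewise those of $E'[2]$. On either side, each first step is therefore taken by exactly one third of $\Omega$. Also $m,n\ge2$, since $|\Omega|\ge6$.

Return to the prime $2$. Let $w$ be the least value of $\nu(u)$, and let $\Omega_0$ be the set where it is attained. If $\nu(x)\ge8$, then $\Omega_0=\Omega$. If $\nu(x)\le4$, then $\Omega_0$ consists of the two thirds of $\Omega$ whose paths from $x$ begin with a down step.

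We compute $\Omega_0$ again from $y$. The up step from $y$ leads to $\lambda\ge2$. The two down steps lead to
$$\lambda=(\tfrac12,\tfrac12),\qquad(1,1),\qquad\text{or}\qquad(1,\ \ge2),$$
according as $\lambda(y)=1$, $\lambda(y)=2$ or $\lambda(y)\ge3$. No step reduces $\min\{\lambda,2\}$ by more than half, and a down step halves any $\lambda\le2$. So paths whose first step gives $\lambda\ge2$ end with $\lambda\ge2^{2-m}$. The others all end with $\lambda=2^{-m}$, or all with $\lambda=2^{1-m}$. By (4), $w\le1/2$. Further, $\Omega_0$ is either one third of $\Omega$, or the two thirds whose paths from $y$ begin with a down step.

Comparing the two descriptions, $\nu(x)\le4$ and $\Omega_0$ has two thirds of the elements. Within $\Omega_0$, the valuation $\nu(v-v')$ takes the value $1$, by 2.5. It also takes the value $2^{1-m}$, because for paths with different first steps $t(v')/t(v)$ has order $2^m$.

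By (5), both $1$ and $2^{1-m}$ have the form $w+2^{-i}$. But $w$ is a power of $2$, so the only power of $2$ of this form is $2w$. As $m\ge2$, this is a contradiction. ∎

## 6. Ordinary reduction at 2

By 4.2 and 5.1, $x$ and $y$ are $2$-adic units. Modulo $2$, neither $\bar u$ nor $\bar v=\bar u+1$ is zero, so neither lies in $\mathbb F_2$. By 2.2, neither $N$ nor $M$ is a power of $2$. In this section $\pi=(1+\sqrt{-7})/2$.

**6.1. Proposition.** *No prime $\ell\ge5$ divides $NM$.*

Let $\ell$ be the largest prime factor of $NM$, and suppose $\ell\ge5$. By symmetry we may assume $\ell\mid N$. Put $z=j(E/\ell C_u)$ and $z'=j(E'/\ell D_v)$.

**6.2. The order of $G$ is prime to $\ell$.** Otherwise a pro-$\ell$ subgroup of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ contains an element $\sigma$ for which some $u$ has an orbit of length $\ell$. For primes $p<\ell$, the group $\mathrm{GL}_2(\mathbb Z/p^k)$ has order prime to $\ell$, so $\sigma$ acts trivially on $p$-power torsion. Hence the $\ell$-parts of $C_u$ and $D_v$ both have orbits of length $\ell$.

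By 2.4(1), $\sigma$ fixes $z$ and $z'$. The orbit of $u$ thus gives $\ell$ common roots of $\Phi_\ell(z,T)$ and $\Phi_\ell(z',1-T)$. This contradicts 3.1 if $\ell\ge7$, and 3.4 if $\ell=5$.

**6.3. The prime $\ell$ is inert in $\mathbb Q(\sqrt{-7})$, and $x$ is supersingular at $\ell$.** The same argument will show that $y$ is supersingular at $\ell$ if $\ell\mid M$.

We have $|\Lambda_\ell|\ge3$. For $\ell\ne5,7,13$ this is 2.1(2). These three primes do not split in $\mathbb Z[\pi^2]=\mathbb Z[\pi]$, so for them $\pi^2$ cannot fix two lines.

Hence the Galois image $\Gamma\subset\mathrm{PGL}(E[\ell])$ acts faithfully on $\Lambda_\ell$. It is a quotient of $G$, so its order is prime to $\ell$. This excludes $\ell=7$, where $\pi$ has projective order $7$. By the table, $\pi$ has order at least $6$ in $\Gamma$. By the classification of subgroups of $\mathrm{PGL}_2(\mathbb F_\ell)$ [16, §2], $\Gamma$ is cyclic or dihedral, and normalises the Cartan subgroup containing $\pi$.

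Suppose $\ell$ splits. Then the two eigenlines of $\pi$ form a Galois stable pair, so $x$ is special by (BPR), with CM field $\mathbb Q(\sqrt{-7})$. The orbit $\Lambda_\ell$ contains neither eigenline, so $u$ has conductor divisible by $\ell$. The ring class field of conductor $\ell$ has ramification index $\ell-1\ge10$ at $\ell$, so the inertia group in $G$ has at least this order.

On the other hand $y$ is integral at $\ell$. So inertia acts on the subgroups of $E'$ of order prime to $\ell$ through a group of order at most $3$. Therefore $\ell\mid M$, and the same argument shows that $y$ is special. This contradicts Kühne's theorem. So $\ell$ is inert.

Suppose $x$ is not supersingular at $\ell$. Then inertia at $\ell$ acts on $E[\ell]$ in triangular form, with diagonal characters $\chi\psi^{-1}$ and $\psi$. Here $\chi$ is the cyclotomic character and $\psi$ has order dividing $4$ or $6$. In the normaliser of a non-split Cartan subgroup, an element fixing a line has projective order at most $2$. So $(\chi\psi^{-2})^2=1$, whence $\chi^6=1$ and $\ell-1\mid6$. This is impossible, as $\ell\ge5$ and $\ell\ne7$.

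**6.4. The case $\ell=5$.** The only supersingular invariant modulo $5$ is $0$. So $v$ reduces to $1\equiv287496=j(2i)$, which is ordinary with CM field $\mathbb Q(i)$. By 6.3, $5\nmid M$. As $M$ is not a power of $2$, we have $3\mid M$.

The reductions of $y$ and $v$ both lie in $\mathbb F_5$. The Frobenius of each is an element of norm $5$ in $\mathbb Z[i]$, so both endomorphism rings contain $\mathbb Z[2i]$. The line $D_v[3]$ is then stable under $\mathbb Z[2i]$. This is impossible, since $3$ is inert in $\mathbb Q(i)$.

**Proof of 6.1.** It remains to treat inert primes $\ell\ge13$. For a curve with good reduction at $\ell$, let $h\in[0,1]$ be the valuation of its Hasse invariant, truncated at $1$. It is preserved by isogenies of degree prime to $\ell$. We use the following facts on canonical subgroups ([8, Theorem 3.10.7], [3, Theorem 3.3]).

- If $0<h<\ell/(\ell+1)$, the quotients by the $\ell$ non-canonical lines have the value $h/\ell$.
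- If $h\ge\ell/(\ell+1)$, the quotients by all lines have the value $1/(\ell+1)$.
- In both cases the kernel of the dual isogeny is the canonical subgroup.

Let
$$L=K_\ell\big(x^{1/3},\ y^{1/3},\ \sqrt{x-1728},\ \sqrt{y-1728}\big).$$
Its degree $e$ over $K_\ell$ divides $6$. Over $L$, quadratic twists of $E$ and $E'$ have good reduction. So all their subgroups of order prime to $\ell$ are defined over $L$.

We have $0<h(E)\in\frac16\mathbb Z$. If $h(E)<1$, a non-canonical line is defined only over extensions of $L$ of degree divisible by $\ell$. This is impossible because $\ell\nmid|\Gamma|$. So $h(E)=1$.

If $\ell^a$ exactly divides $N$, it follows that
$$h(E/C_u)=\frac1{\ell^{a-1}(\ell+1)}.$$
This number lies in the value group of $L(u)$. By 6.2 we get $a=1$, and
$$n:=[L(u):L]\ge(\ell+1)/e>1.$$
Thus $\ell\mid M$, and all of this applies to $y$ as well. In particular $z,z'\in L$. The conjugates of $u$ over $L$ are therefore $n$ common roots of $\Phi_\ell(z,T)$ and $\Phi_\ell(z',1-T)$.

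Both $x$ and $y$ are supersingular. So $3\mid e$ only if $0$ is supersingular, that is $\ell\equiv2\pmod3$. Likewise $2\mid e$ only if $\ell\equiv3\pmod4$. The inert primes with $13\le\ell\le47$ are $13,17,19,31,41,47$. Hence $n>8$ unless $\ell$ is $17$ or $47$. For these two primes the supersingular invariants are
$$\{0,8\}\qquad\text{and}\qquad\{0,9,10,36,44\}.$$
In neither set do two elements, equal or not, sum to $1$. So these primes do not occur.

By 3.1 we are left with $\ell=691$ and $\bar z=\bar z'=\bar u=1728$. Here $e\le2$. Near $1728$ the Hasse invariant is a unit multiple of $c_6$ modulo $\ell$, and $j-1728=c_6^2/\Delta$. So $z\equiv z'\equiv1728\pmod\ell$ and $\nu(u-1728)=2/692$. By the value of $h(E/C_u)$, the degree of $u$ over $K_\ell(\sqrt\ell)$ is at least $346$. This contradicts 3.3. ∎

## 7. Proof of Theorem 1.1 and its corollaries

**Proof of 1.1.** In a counterexample, $x$ and $y$ are $2$-adic units, by 4.2 and 5.1. By §6, the odd parts of $N$ and $M$ are $3^a$ and $3^b$, with $a,b\ge1$.

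The prime $3$ is inert in $\mathbb Z[\pi]$. So the group $(\mathbb Z[\pi]/3^a)^\times/(\mathbb Z/3^a)^\times$, of order $4\cdot3^{a-1}$, acts simply transitively on the cyclic subgroups of $E$ of order $3^a$. It is generated by $\pi$, because $\pi$ has projective order $4$ modulo $3$ and $\pi^4=2-3\pi$. By 2.2, the reduction $\bar u$ modulo $2$ has degree $4\cdot3^{a-1}$. Since $\bar v=\bar u+1$, we have $a=b$.

Put $z=j(E/3C_u)$ and $z'=j(E'/3D_v)$. By 2.2 their reductions generate the same finite field, of degree $1$ if $a=1$ and of degree $4\cdot3^{a-2}$ otherwise. The minimal polynomial of $\bar u$ over this field has degree $4$ or $3$. It divides both $\Phi_3(\bar z,T)$ and $\Phi_3(\bar z',T+1)$. This contradicts 3.4. ∎

**Proof of 1.2.** By 1.1, $u$ is rational. If $x$ is not special, the cyclic isogeny of degree $N$ is unique up to sign. Its kernel is then Galois stable, and gives a non-CM rational point of $Y_0(N)$. By Mazur [12] and Kenku [10], such points exist exactly for $N\in\mathcal N$.

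If $x$ is special, then $u$ is a rational special point with the same CM field. The least level relating the two is $1,2,3$ or $6$. The same applies to $M$.

Conversely, a non-CM rational point of $Y_0(N)$ gives $x$ and $u$, and we take $y=v=1-u$ and $M=1$. ∎

**Proof of 1.3.** By 1.2, each $(u,v)$ arises from only finitely many primitive solutions. There are only finitely many rational special points, so we may assume that $u,v$ are not special. Choose primes $\ell\mid N$ and $\ell'\mid M$. The solution gives a rational point on the fibre product of
$$j:X_0(\ell)\to\mathbb P^1\qquad\text{and}\qquad 1-j:X_0(\ell')\to\mathbb P^1.$$
These covers have no common branch point other than $\infty$, so the fibre product is geometrically irreducible. It has degree $d=(\ell+1)(\ell'+1)$ over $\mathbb P^1$.

By the Riemann–Hurwitz formula, the total ramification of $X_0(\ell)$ over the affine line is at least $\ell+1$. So that of the normalised fibre product is at least $2d$ over the affine line, and it is positive over $\infty$. Its genus is therefore at least $2$. There are finitely many pairs $\ell,\ell'$, by 1.2, and Faltings's theorem [5] completes the proof. ∎
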